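\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ddc}{dd^{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Existence of Generalized Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we study when a holomorphic action of a reductive group on a compact complex manifold has a generalized moment map in the sense of Hu and Wang.
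We first prove that, up to an equivariant modification, this happens exactly when the action is meromorphic.
On the manifold itself, we then establish a criterion of Nakai--Moishezon type: the positivity of a momentumly closed form can be tested on the fixed points and the one-dimensional orbits of a maximal torus.
As applications, we obtain a K\"ahler criterion, determine the critical values of all generalized moment maps of a circle action, and realize compact quotients as reduction spaces of globally defined generalized moment maps.
We also answer a question of Hu and Wang about smooth reductions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, the existence of moment maps is well understood.
A holomorphic circle action is Hamiltonian once it has a fixed point~\cite{Frankel}, and its complexification is then meromorphic~\cite{Sommese,Fujiki}.
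This is what makes symplectic reduction available throughout K\"ahler geometry.

Recently, Hu and Wang~\cite{HW} showed that much of the theory does not need the K\"ahler condition.
Let a compact connected group $K$, with complexification $G$, act holomorphically on a compact complex manifold $M$.
Let $\omega$ be an invariant Hermitian form, which need not be closed.
A \emph{generalized moment map} is an equivariant map $\Psi:M\to\kk^*$ with $d\langle\Psi,\xi\rangle=\iota_{\xi_M}\omega$.
Given such a map, they prove convexity theorems, construct the Kirwan--Ness stratification and identify reduction spaces with complex quotients.
They leave open when the map exists, and they point out that few significant examples are known.
Moreover, their construction of a generalized moment map for a prescribed quotient, \cite[Theorem~11.2]{HW}, is limited to tori and to a neighborhood of the zero level.

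In this note, we address the existence problem.
There are two main results.

The first one solves the problem up to blowing up.
In Theorem~\ref{thm:mero}, we prove that \emph{some equivariant modification of $M$ carries a Hermitian form with a generalized moment map if and only if the $G$-action is meromorphic}.
The theorem also describes all examples: bimeromorphically, they are the invariant subvarieties of projective bundles over arbitrary compact complex manifolds, with $G$ acting along the fibers.

The second one concerns $M$ itself.
Let $T\subseteq G$ be a maximal torus and assume that the action is meromorphic.
Let $\alpha$ be a real $(1,1)$-form of any signature which has a generalized moment map.
In Theorem~\ref{thm:pos}, we prove that \emph{if $\alpha$ is positive on $M^T$ and has positive integral over every one-dimensional $T$-orbit, then it can be corrected to a Hermitian form without changing the moment map on $M^T$}.
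For a closed form, the correction is $\ddc$-exact.
This gives a K\"ahler criterion, Corollary~\ref{cor:kahler}.
For line bundles on a projective manifold, that corollary follows from Kleiman's criterion and the degeneration of cycles to invariant ones~\cite{FMSS}.
Here, in contrast with this case and with the Demailly--P\u{a}un theorem~\cite{DP}, $M$ is not assumed to be K\"ahler, or even bimeromorphic to a K\"ahler manifold.

For a torus, the criterion reduces to finitely many linear inequalities.
For a circle, it gives a complete answer: the critical values may be prescribed arbitrarily, provided that they increase along orbits; see Theorem~\ref{thm:circle}.
We deduce that every compact quotient of a Hamiltonian $\bC^*$-manifold is the reduction space of a generalized moment map defined on all of $M$.
For a free quotient by any reductive group, the same holds after a modification outside the given open set, and this modification cannot be avoided; see Section~\ref{sec:quot}.
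Which open sets have compact quotients is a classical question~\cite{BBS,BBSw}, with recent progress in~\cite{HZ,Zhang}.
In particular, the monotone functions in Theorem~\ref{thm:circle} are close to the combinatorial moment functions of Bia{\l}ynicki-Birula and \'Swi\k{e}cicka~\cite{BBSw}.

As for the proofs, the main difficulty is that cohomology no longer bounds volumes when $\omega$ is not closed.
We replace such bounds in two ways.
\begin{enumerate}
\item To extend the action meromorphically, we follow broken gradient trajectories through the critical set, using one blow-up at each critical point.
\item To prove positivity, we use the duality with currents of Sullivan~\cite{Sullivan} and Harvey--Lawson~\cite{HL}, and we control currents along the flow by a potential obtained from the meromorphic extension.
The key computation is modeled on the second variation of the Monge--Amp\`ere energy, cf.~\cite{Mabuchi}.
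\end{enumerate}

In the last section, we give a positive answer to the question in~\cite[Remark~6.3]{HW}, in the almost Hermitian setting in which it is posed.

Two points remain open.
For groups of rank at least two, our criterion starts from a form $\alpha$, and we do not determine the linear space formed by the fixed point data of all such forms.
For non-abelian groups, the hypothesis on $M^T$ is not numerical unless $M^T$ is finite, in which case it is vacuous.

\section{Pairs and meromorphic actions}

Until Section~\ref{sec:ex}, $M$ is a compact connected complex manifold with a holomorphic action of a compact connected Lie group $K$.
The action extends to the complexification $G$.
We denote by $T\subseteq G$ the complexification of a maximal torus of $K$, and by $\kt$ the Lie algebra of that maximal torus.
Our convention is $d^cf=-df\circ J$.

\subsection{Pairs}

\begin{defn}
A \emph{pair} $(\alpha,\Phi)$ consists of a smooth $K$-invariant real $(1,1)$-form $\alpha$ and an equivariant map $\Phi:M\to\kk^*$ such that
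\[
d\Phi^\xi=\iota_{\xi_M}\alpha,\qquad \Phi^\xi=\langle\Phi,\xi\rangle,\quad \xi\in\kk.
\]
Its \emph{weight} is the locally constant function $\Phi|_{M^T}:M^T\to\kt^*$.
The pair is \emph{positive} if $\alpha(v,Jv)>0$ for all $v\neq0$.
We call $M$ \emph{Hamiltonian} if it has a positive pair.
\end{defn}

Thus the complex structure is fixed, while the metric is allowed to vary.

\begin{exmp}\label{ex:pairs}
\begin{enumerate}[label=(\arabic*),wide]
\item A $K$-invariant function $\varphi$ defines a pair with $\alpha=\ddc\varphi$ and $\Phi^\xi=d\varphi(J\xi_M)$. Its weight is zero.
\item Call a real $(1,1)$-form $\beta$ \emph{null} if $\iota_{\xi_M}\beta=0$ for all $\xi\in\kk$. If $\beta$ is null and invariant, then $(\beta,0)$ is a pair.
\item Let $\mathcal E$ be a holomorphic $G$-vector bundle over a compact complex manifold $B$ on which $G$ acts trivially.
A $K$-invariant metric on $\mathcal E$ gives a curvature form for $\cO(1)$ on $\bP(\mathcal E)$, which forms a pair with the fiberwise Fubini--Study moment map.
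The pull-back of a Hermitian form on $B$ is null.
Adding a large multiple of it, we see that $\bP(\mathcal E)$ is Hamiltonian.
\end{enumerate}
\end{exmp}

For a circle action with generator $\xi$, the flow of $J\xi_M$ is $g_t(x)=e^{-t}\cdot x$.
When the limits exist, we write
\[
x^{+}=\lim_{z\to0}z\cdot x,\qquad x^{-}=\lim_{z\to\infty}z\cdot x .
\]
A locally constant real function $\psi$ on the fixed set is called \emph{monotone} if $x^\pm$ exist and $\psi(x^-)<\psi(x^+)$ for every non-fixed point $x$.

If $(\omega,\Psi)$ is a positive pair, then $\Psi^\xi$ is a Morse--Bott function with even indices, and its gradient is $J\xi_M$; see~\cite[Lemma~5.6]{HW}.
Hence the weight of a positive pair for a circle action is monotone.

\subsection{Meromorphic actions}

\begin{defn}
Let $\overline G$ be a projective compactification of $G$.
The action is \emph{meromorphic} if the closure of $\{(g,x,gx)\}$ in $\overline G\times M\times M$ is an analytic set.
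\end{defn}

This property does not depend on $\overline G$.
It passes to algebraic subgroups, and it is preserved by equivariant bimeromorphic maps.

We will use two theorems of Hironaka.
The first is resolution of singularities, including embedded resolution and principalization of ideals, in the canonical form of~\cite{BM}.
In this form, the centers are invariant under any group that preserves the data.
The second is Chow's lemma: if a meromorphic map from $M$ to a compact complex space is holomorphic on a nonempty Zariski open set $U$, then it becomes holomorphic on the blow-up of a coherent ideal which is trivial on $U$.
See~\cite{Hironaka} and \cite[Theorem~0.3.1]{AKMW}.

By an \emph{admissible modification} we mean a composition of blow-ups along smooth $G$-invariant centers.
The following lemma is standard.

\begin{lem}\label{lem:blow}
\begin{enumerate}[label=\normalfont(\arabic*),wide]
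\item An equivariant meromorphic map from $M$ to a compact $G$-space, holomorphic on an invariant Zariski open set $U\neq\emptyset$, becomes holomorphic after an admissible modification which is an isomorphism over $U$.
\item Let $\pi:\widetilde M\to M$ be admissible.
There are an invariant effective exceptional divisor $E$ and a $K$-invariant metric on $\cO(E)$ with the following property.
Let $s_E$ be the canonical section.
The pair defined off $E$ by $\log\|s_E\|^2$ extends to a pair $(\theta,\Xi)$ on $\widetilde M$, and for any Hermitian form $\omega$ on $M$, we have $\pi^*\omega+\varepsilon\theta>0$ for small $\varepsilon>0$.
In particular, if $M$ is Hamiltonian, so is $\widetilde M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an ideal $I$ as in Chow's lemma.
The invariant ideal $I'=\sum_{g\in G}g^*I$ is a finite sum, since $M$ is compact.
Principalize $I'$.
In a local domain, if a sum of ideals is principal, then it equals one of the summands.
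So near each point of the modification, some $g^*I$ is principal.
By equivariance, the map is holomorphic there.

(2) Choose an invariant effective exceptional divisor $E$ with $\cO(-E)$ relatively ample, and a metric on $\cO(-E)$ whose curvature is positive on $\ker d\pi$.
We may average the logarithm of the metric over $K$.
Off $E$, the curvature is a positive multiple of $\ddc\log\|s_E\|^2$.
The derivative of $\log\|s_E\|^2$ along $J\xi_M$ extends smoothly because $E$ is $G$-invariant.
The positivity for small $\varepsilon$ follows by compactness.
\end{proof}

\section{Existence up to modification}

\begin{thm}\label{thm:mero}
The following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item There is an equivariant modification $\widetilde M\to M$ such that $\widetilde M$ is a Hamiltonian manifold.
\item The $G$-action on $M$ is meromorphic.
\item $M$ is equivariantly bimeromorphic to an invariant subvariety of a projective bundle $\bP(\mathcal E)\to B$ as in Example~\ref{ex:pairs}\,{\normalfont(3)}.
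\end{enumerate}
In particular, every Hamiltonian action is meromorphic.
\end{thm}

\subsection{Extending the action}
We begin with the circle.

\begin{prop}\label{prop:mono}
A holomorphic $\bC^*$-action on $M$ which admits a monotone function $\psi$ is meromorphic.
\end{prop}

\begin{proof}
Let $a(z,x)=z\cdot x$.
Call $x$ \emph{good} if $a$ extends meromorphically to a neighborhood of $(0,x)$ in $\bC\times M$.
This depends only on the orbit of $x$.
We show that all points are good by descending induction on $\psi(x^+)$.
The argument at $z=\infty$ is symmetric.

Linearize the circle action on a polydisc $V$ centered at $p=x^+$.
In coordinates $u=(u_i)$ and $w=(w_j)$,
\begin{equation}\label{eq:lin}
z\cdot(u,w)=\big((z^{a_i}u_i),(z^{-b_j}w_j)\big),\qquad a_i\ge0,\quad b_j>0.
\end{equation}
The modulus of each coordinate is monotone along the linear flow.
Hence \eqref{eq:lin} holds for $z\in\bC^*$ whenever $(u,w)$ and the right hand side both lie in $V$.
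Moving $x$ along its orbit, we may assume that $z\cdot x\in V$ for $0<|z|\le1$.
Then $x=(u^0,0)$, where $u^0_i=0$ if $a_i=0$.

Take the finite cover $V'\to V$ given by $w_j=y_j^{b_j}$.
Let $S$ be the blow-up of $\bC\times V'$ along $\{z=0,\ y=0\}$.
The map $S\to\bC\times V$ is proper and surjective.
By Remmert's proper mapping theorem, it is enough to show that the pull-back of $a$ is meromorphic near each point $s\in S$ over $(0,x)$.

Near $s$, write $z=\tau z'$ and $y=\tau y'$, where $\tau$ is an equation of the exceptional divisor and $(z',y')\neq0$.
After rescaling $\tau$, we may assume that $y'(s)$ is small.
Then
\[
h=\big((\tau^{a_i}u_i),((y_j')^{b_j})\big)
\]
is a holomorphic map from a neighborhood of $s$ to $V$.
By \eqref{eq:lin}, $h=\tau\cdot(u,w)$ where $\tau\neq0$.
Therefore the pull-back of $a$ equals $a(z',h)$.

If $z'(s)\neq0$, this map is holomorphic near $s$.
Otherwise $y'(s)\neq0$, so $x'=h(s)=(0,w')$ with $w'\neq0$.
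Thus $x'$ is not fixed and $(x')^-=p$, which gives $\psi((x')^+)>\psi(p)$.
By induction, $x'$ is good.
Since $z'$ does not vanish identically, $a(z',h)$ is meromorphic near $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mero}, $(1)\Rightarrow(2)$]
By bimeromorphic invariance, we may assume that $M$ is Hamiltonian.
Choose circles $\lambda_1,\dots,\lambda_k$ in $K$ whose generators form a basis of $\kk$.
By Proposition~\ref{prop:mono}, each map $(z,x)\mapsto(z,\lambda_i(z_i)x)$ is a bimeromorphic self-map of $(\bP^1)^k\times M$.
Put $m(z)=\lambda_1(z_1)\cdots\lambda_k(z_k)$.
It follows that
\[
(z,x)\mapsto(m(z),x,m(z)x)
\]
is a meromorphic map from $(\bP^1)^k\times M$ to $\overline G\times M\times M$, so its image is analytic.
Since $m:(\bC^*)^k\to G$ is a dominant morphism, this image is the closure of the graph of the action.
\end{proof}

\subsection{Constructing a Hamiltonian model}

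\begin{proof}[Proof of Theorem~\ref{thm:mero}, $(2)\Rightarrow(3)$]
We first construct a quotient of a Zariski open set, following the method of Fujiki~\cite{Fujiki}.

The set $R^\circ=\{(x,gx)\}\subseteq M\times M$ is the image of a Zariski open part of an irreducible compact analytic set.
Hence it is constructible, and its closure $R$ is irreducible and analytic.
The closure $Z$ of $R\setminus R^\circ$ is a nowhere dense analytic subset of $R$.
Both $R$ and $Z$ are $G\times G$-invariant.

Let $e=\dim R-\dim M$.
Let $\Omega$ be the set of $x\in M$ over which the first projection $R\to M$ is flat and for which $\dim Z_x<e$.
It is invariant, nonempty and Zariski open.
For $x\in\Omega$, the fiber $R_x$ has pure dimension $e$, so $R_x\setminus Z_x$ is open and dense in it.
This subset is invariant and contained in $Gx$, so it equals $Gx$.
Consequently, the fibers of the map $x\mapsto R_x$ from $\Omega$ to the Douady space of $M$ are exactly the orbits.
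By the flattening theorem~\cite{Hironaka}, this map extends meromorphically to $M$.
Resolving its image, we get an invariant dominant meromorphic map $q$ from $M$ to a compact complex manifold $B$.

The isotropy algebra $\kg_x$ is the kernel of $\kg\to T_xM$.
So $x\mapsto\kg_x$ defines an equivariant meromorphic map $r$ from $M$ to a Grassmannian of $\kg$.
After shrinking $\Omega$ and making an admissible modification, we may assume that $q$ and $r$ are holomorphic and that $M\setminus\Omega$ is a divisor $D$.
Let $A=r^*\cO(1)$.

For general $b\in B$, the fiber $M_b$ is smooth, and $M_b\setminus D$ is a dense orbit $Gx\cong G/H$.
The group $H$ is algebraic, since it is the intersection of $G$ with an analytic subset of $\overline G$.
Let $N$ be the normalizer of its identity component $H^0$.
On the orbit, $r$ is the projection $G/H\to G/N$.
Its fiber $N/H$ is the quotient of the linear algebraic group $N/H^0$ by a finite group, so it is affine.
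Hence this projection is an affine morphism, and $A$ is ample on $G/H$.
Thus finitely many algebraic sections of some $A^m$ embed $G/H$ in a projective space.

A rational function $f$ on $G/H$ is meromorphic on $M_b$.
Indeed, the closure of its graph is the image of the meromorphic map $\overline G\dashrightarrow M_b\times\bP^1$, $g\mapsto(gx,f(gH))$.
Therefore the above sections extend to sections of $L=A^m\otimes\cO(lD)$ on $M_b$, for some $l$.

There are only countably many choices of $(m,l)$.
So one choice works for a set of points $b$ that lies in no proper analytic subset of $B$.
The coherent $G$-sheaf $q_*L$ commutes with base change over a nonempty Zariski open set.
It follows that the equivariant map $M\dashrightarrow\bP(q_*L)$ over $B$ has degree one onto its image.
After a modification of $B$, the pull-back of $q_*L$ modulo torsion is a $G$-vector bundle.
This proves (3).
\end{proof}

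\begin{proof}[Proof of Theorem~\ref{thm:mero}, $(3)\Rightarrow(1)$]
Take an embedded resolution of the subvariety.
By Example~\ref{ex:pairs}\,(3) and Lemma~\ref{lem:blow}\,(2), its strict transform $M'$ is an invariant submanifold of a Hamiltonian manifold, so it is Hamiltonian.
Now apply both parts of Lemma~\ref{lem:blow} to the bimeromorphic map $M'\dashrightarrow M$.
\end{proof}

\section{A positivity criterion}

In this section, we assume that $T$ acts meromorphically.
By Theorem~\ref{thm:mero}, this is necessary for a positive pair to exist.
The closure of a one-dimensional $T$-orbit is then a compact curve, so smooth forms are integrable on the orbit.

\begin{thm}\label{thm:pos}
Let $(\alpha,\Phi)$ be a pair such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item the restriction of $\alpha$ to the submanifold $M^T$ is positive;
\item $\int_C\alpha>0$ for every one-dimensional $T$-orbit $C$.
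\end{enumerate}
Then there are a $K$-invariant function $\varphi$ and a $K$-invariant null form $\beta$ such that
\[
\alpha+\ddc\varphi+\beta>0\quad\text{on }M.
\]
In particular, there is a positive pair with the same weight as $(\alpha,\Phi)$.
If $\alpha$ is closed, one can take $\beta=0$.
\end{thm}

A positive pair clearly satisfies (a) and (b).
So $M$ is Hamiltonian if and only if it has a pair with these two properties.

Fix a $K$-invariant Hermitian form $\omega$.
By a \emph{positive current} we mean a linear functional $\Theta$ on continuous real $(1,1)$-forms which is nonnegative on semipositive forms.
It can be written as
\begin{equation}\label{eq:nu}
\Theta(\gamma)=\int\gamma(v,Jv)\,d\nu(x,v),
\end{equation}
where $\nu$ is a finite positive measure on the unit tangent bundle.
We call $\Theta$ \emph{pluriharmonic} if $\Theta(\ddc f)=0$ for all smooth $f$.

The main step is to understand such currents under the flow of a circle in $T$.
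For its generator $\xi$, define a semipositive $(1,1)$-form by
\[
\gamma_\xi(v,Jv)=|\xi_M|^2|v|^2-|\langle\xi_M,v\rangle|^2,
\]
using the Hermitian product of $\omega$.
For $v\neq0$, it vanishes exactly when $\xi_M\in\bC v$.

\begin{lem}\label{lem:energy}
There is a constant $c$ such that every pluriharmonic positive current $\Theta$ satisfies
\[
\sup_{t\in\bR}\Theta(g_t^*\omega)\le c\,\Theta(\omega),\qquad
\int_{\bR}\Theta(g_t^*\gamma_\xi)\,dt\le c\,\Theta(\omega).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:blow}, with the trivial group, to the action map $a:\bP^1\times M\dashrightarrow M$.
We get a modification on which $a$ is holomorphic, and a divisor $E$ lying over $\{0,\infty\}\times M$.
On this compact manifold, $a^*\omega$ is bounded by a multiple of the Hermitian form given by the lemma.
So on $\bC^*\times M$, we have
\begin{equation}\label{eq:dom}
a^*\omega\le c_1\omega+\ddc\phi,\qquad
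\phi=c_1\log(1+|z|^2)+c_2\log\|s_E\|^2.
\end{equation}
Write $z=e^{-t-i\vartheta}$.
The divisor $E$ is bounded by a multiple of the pull-back of $\{0,\infty\}$, so $|\phi|\le c_3(1+|t|)$.

Both $\omega$ and $a^*\omega$ are invariant under rotation of $z$.
After averaging, we may therefore assume that $\phi=\phi_t(x)$ does not depend on $\vartheta$.
By \eqref{eq:dom}, it is convex in $t$.
Its linear growth then implies that $u=\partial_t\phi$ satisfies $|u|\le c_3$.

From now on, $d$ and $d^c$ are taken on $M$.
Put $\omega_t=c_1\omega+\ddc\phi_t$.
Restricting \eqref{eq:dom} to $\{z\}\times M$ gives $g_t^*\omega\le\omega_t$.
Since $\Theta(\omega_t)=c_1\Theta(\omega)$, the first inequality follows.

For the second one, the right hand side of \eqref{eq:dom} equals
\[
\partial_tu\,dt\wedge d\vartheta+du\wedge d\vartheta+dt\wedge d^cu+\omega_t .
\]
Restrict both sides of \eqref{eq:dom} to the complex plane spanned by $\partial_t$ and a vector $v\in T_xM$, and compare determinants.
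As $a_*\partial_t=J\xi_M$, we obtain
\[
g_t^*\gamma_\xi\le(\partial_tu)\,\omega_t-du\wedge d^cu .
\]
On the other hand, $\Theta(\ddc u^2)=0$ says that $\Theta(u\,\ddc u)=-\Theta(du\wedge d^cu)$.
Hence
\[
\frac{d}{dt}\Theta(u\,\omega_t)
=\Theta\big((\partial_tu)\,\omega_t-du\wedge d^cu\big)\ge\Theta(g_t^*\gamma_\xi).
\]
Because $\omega_t>0$, we have $|\Theta(u\,\omega_t)|\le c_3c_1\Theta(\omega)$ for all $t$.
Integrating over $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\cN$ be the space of smooth null forms if $\alpha$ is not closed, and let $\cN=0$ if it is closed.
Put $\mathcal W=\ddc C^\infty(M)+\cN$.
By averaging over $K$, it is enough to find a positive form in $\alpha+\mathcal W$.

Suppose that there is none.
Let $\mathcal C$ be the weakly closed convex cone of positive currents $\Theta$ with
\[
\Theta|_{\mathcal W}=0,\qquad\Theta(\alpha)\le0.
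\]
Separating $\alpha+\mathcal W$ from the open cone of positive forms by the Hahn--Banach theorem, we see that $\mathcal C\neq\{0\}$.

\smallskip
\emph{Step 1. The cone $\mathcal C$ is $G$-invariant.}
A $(1,1)$-form annihilated by $\xi_M$ is also annihilated by $J\xi_M$.
So the null forms are those annihilated by all of $\kg$, and $\mathcal W$ is $G$-invariant.
For $\xi\in\kk$, we have $\iota_{J\xi_M}\alpha=d^c\Phi^\xi$, and therefore
\[
\mathcal L_{J\xi_M}\alpha=\ddc\Phi^\xi+\iota_{J\xi_M}d\alpha.
\]
The last term has type $(1,1)$, as the other two do.
It lies in $\cN$, because
\[
\iota_{\eta_M}d\alpha=\mathcal L_{\eta_M}\alpha-dd\Phi^\eta=0\qquad\text{for all }\eta\in\kk.
\]
Thus all Lie derivatives of $\alpha$ along $\kg$ lie in $\mathcal W$.
If $\Theta$ vanishes on $\mathcal W$, it follows that $\Theta(g^*\alpha)$ does not depend on $g\in G$.

\smallskip
\emph{Step 2. The cone $\mathcal C$ contains a nonzero $T$-invariant current.}
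Write $T$ as a product of copies of $\bC^*$ and apply Lemma~\ref{lem:energy} to each factor.
This gives a constant $c'$ with $\Theta(g^*\omega)\le c'\Theta(\omega)$ for all $g\in T$ and $\Theta\in\mathcal C$.
Applied to $g^{-1}$ and $g_*\Theta$, the same bound gives $\Theta(g^*\omega)\ge\Theta(\omega)/c'$.
Hence the closed convex hull of the $T$-orbit of a nonzero element of $\mathcal C$ is weakly compact and does not contain $0$.
By the Markov--Kakutani theorem, it contains a $T$-invariant current.
We denote this current by $\Theta$ and choose $\nu$ as in \eqref{eq:nu}.

Write $\Theta=\Theta_0+\Theta_1$ for the parts over $M^T$ and over its complement.
We will show that $\Theta_i(\alpha)>0$ whenever $\Theta_i\neq0$.
This contradicts $\Theta(\alpha)\le0$.

\smallskip
\emph{Step 3. The fixed part.}
We use a standard cut-off argument, cf.~\cite{Bassanelli}.
Let $\rho$ be the squared distance to $M^T$.
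Let $\chi$ be a compactly supported smooth function on $\bR$ with $\chi(s)=s$ near $0$.
For small $\varepsilon>0$, the function $f_\varepsilon=\varepsilon\chi(\rho/\varepsilon)$ is smooth.
Since $|d\rho|^2=O(\rho)$, the forms $\ddc f_\varepsilon$ are uniformly bounded.
As $\varepsilon\to0$, they converge pointwise to $\ddc\rho$ on $M^T$ and to $0$ elsewhere.
By dominated convergence, $\Theta_0(\ddc\rho)=0$.

Along $M^T$, we have $\ddc\rho(v,Jv)=4|v^\perp|^2$, where $v^\perp$ is the normal component.
So $\nu$-almost every vector over $M^T$ is tangent to $M^T$.
By (a), $\Theta_0(\alpha)>0$ if $\Theta_0\neq0$.

\smallskip
\emph{Step 4. The moving part.}
Since $\Theta$ is invariant, the second inequality of Lemma~\ref{lem:energy} forces $\Theta(\gamma_\xi)=0$ for every circle in $T$.
Hence for $\nu$-almost every $(x,v)$ with $x\notin M^T$, the orbit $Tx$ is one-dimensional and $v$ is tangent to it.

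Choose a circle in $T$ whose fixed set is $M^T$, with generator $\xi$ and flow $g_t$.
Then
\[
\Theta_1(\gamma)=\int\gamma(\xi_M,J\xi_M)\,d\mu
\]
for a unique Radon measure $\mu$ on $M\setminus M^T$.
This measure is carried by the one-dimensional orbits.
It is $g_t$-invariant, because $\Theta_1$ and $\xi_M$ are.

Put $f=\alpha(\xi_M,J\xi_M)$ and $h=|\xi_M|^2$.
Both are $\mu$-integrable.
On a one-dimensional orbit $C$, the $g_t$-invariant functions
\[
F(x)=\int_\bR f(g_tx)\,dt,\qquad H(x)=\int_\bR h(g_tx)\,dt
\]
are positive multiples of $\int_C\alpha$ and $\int_C\omega$.
So $0<H<\infty$, and $F>0$ by (b).
By Fubini's theorem and the invariance of $\mu$,
\[
\Theta_1(\alpha)=\iint\frac{f(x)\,h(g_tx)}{H(x)}\,dt\,d\mu(x)=\int\frac{hF}{H}\,d\mu .
\]
This is positive if $\Theta_1\neq0$.
\end{proof}

\begin{cor}[K\"ahler criterion]\label{cor:kahler}
Let $G=T$ act meromorphically on $M$, and let $\alpha$ be a closed $K$-invariant real $(1,1)$-form.
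The Bott--Chern class of $\alpha$ is K\"ahler if and only if its restriction to $M^T$ is K\"ahler and $\int_C\alpha>0$ for every one-dimensional orbit $C$.
\end{cor}

\begin{proof}
Only the sufficiency needs a proof.
Adding $\ddc$ of an invariant function, we may assume that $\alpha$ satisfies (a).
By Theorem~\ref{thm:pos}, it remains to see that $\alpha$ belongs to a pair.

Let $\xi$ generate a circle.
The indeterminacy locus of $a:\bP^1\times M\dashrightarrow M$ has codimension at least two.
So $a$ is holomorphic along $\bP^1\times\ell$ for a generic loop $\ell$ in $M$.
Stokes' theorem on $\{|z|\le1\}\times\ell$ gives $\int_\ell\iota_{\xi_M}\alpha=0$.
Thus the closed form $\iota_{\xi_M}\alpha$ has a primitive, which we average over $K$.
Doing so for a basis of $\kk$ defines $\Phi$.
\end{proof}

\section{Torus actions}

In this section, $K$ is a torus, so $G=T$.
We fix a circle in $K$ whose fixed set is $M^T$.
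Its generator is $\xi$, and $x^\pm$ refer to this circle.

\begin{thm}\label{thm:torus}
Suppose that $T$ acts meromorphically, and let $\psi$ be the weight of a pair.
Then $\psi$ is the weight of a positive pair if and only if
\[
\langle\psi(x^+)-\psi(x^-),\xi\rangle>0\quad\text{whenever }\dim Tx=1 .
\]
Hence the weights of positive pairs form an open polyhedral cone, possibly empty, in the finite dimensional space of weights of all pairs.
\end{thm}

\begin{proof}
For a pair $(\alpha,\Phi)$ of weight $\psi$, the displayed number is a positive multiple of $\int_{Tx}\alpha$.
So the inequalities are condition (b) of Theorem~\ref{thm:pos}.
They are finite in number, since $M^T$ has finitely many components.

Condition (a) can be arranged without changing $\Phi$.
Near a fixed point, take linearizing coordinates, and let $u_1,\dots,u_k$ be those of weight zero.
For an invariant bump function $\chi\ge0$, the form $\chi\sum_j i\,du_j\wedge d\bar u_j$ is invariant, semipositive and null.
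A finite sum of such forms is positive on $M^T$, and we add a large multiple of this sum to $\alpha$.
\end{proof}

For a circle, no initial pair is needed.
The result is a holomorphic counterpart of Smale's rearrangement of critical values~\cite{Smale}.

\begin{thm}\label{thm:circle}
Let $K=S^1$.
A locally constant function $\psi$ on the fixed set is the weight of a positive pair if and only if it is monotone.
Consequently, $M$ is Hamiltonian if and only if all limits $x^\pm$ exist and there is no cycle of non-fixed points $x_1,\dots,x_k,x_{k+1}=x_1$ with $x_i^+$ and $x_{i+1}^-$ in the same fixed component for every $i$.
\end{thm}

\begin{proof}
We already know that the weight of a positive pair is monotone.
Conversely, let $\psi$ be monotone.
The action is meromorphic by Proposition~\ref{prop:mono}.
By Theorem~\ref{thm:torus}, we only have to find some pair of weight $\psi$.

Choose an invariant function $\Phi$ which is locally constant near the fixed set and restricts to $\psi$.
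Choose an invariant Hermitian form $\omega$ with Riemannian metric $g$.
Off the fixed set, put
\[
\kappa=\frac{g(\xi_M,\cdot)}{|\xi_M|^2}\wedge d\Phi,\qquad
\alpha=\kappa+\kappa(J\cdot,J\cdot)-\frac{d\Phi(J\xi_M)}{|\xi_M|^2}\,\omega .
\]
This is an invariant $(1,1)$-form, and it extends by zero to $M$.
The contraction of the first term with $\xi_M$ is $d\Phi$, while the contractions of the other two terms cancel.
So $(\alpha,\Phi)$ is a pair.

The last assertion holds because a finite directed graph has a strictly increasing function on its vertices exactly when it has no cycle.
\end{proof}

In the opposite direction, the criterion shows that a large class of actions gives nothing beyond the K\"ahler theory.

\begin{cor}\label{cor:gkm}
Suppose that $T$ has finitely many orbits of dimension at most one, and let $(\omega,\Psi)$ be a positive pair.
Then $M$ is projective, and there is a K\"ahler form whose moment map agrees with $\Psi$ on $M^T$.
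\end{cor}

\begin{proof}
The function $\Psi^\xi$ is Morse with even indices.
So it has a unique local maximum $p$, and the basin $\{x^+=p\}$ is open and dense.
Linearizing coordinates $u_i$ at $p$, of weights $a_i>0$, extend to an injective map on the basin by $u_i(x)=z^{-a_i}u_i(z\cdot x)$, with $z$ small.

By Theorem~\ref{thm:mero}, the action map $a:\bP^1\times M\dashrightarrow M$ is meromorphic.
After we resolve it, the strict transform of $\{0\}\times M$ is mapped to $p$.
Hence $z^{-a_i}u_i\circ a$ is meromorphic near this strict transform, and $u_i$ is meromorphic on $M$.
Thus $M$ is bimeromorphic to a projective space, and $H^2(M,\cO)=0$.
In particular, every real class of degree two is represented by a closed invariant $(1,1)$-form.

Since $M$ has no odd cohomology, the theorem of Goresky, Kottwitz and MacPherson~\cite{GKM} applies.
It says that a function $\psi:M^T\to\kt^*$ is the restriction of a class in $H^2_K(M;\bR)$ if, for each one-dimensional orbit $Tx$, the difference $\psi(x^+)-\psi(x^-)$ annihilates $\kk_x$.
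The weight of $\Psi$ has this property.
So it is also the weight of a pair with closed form.
By Theorem~\ref{thm:pos}, that form can be made K\"ahler.
Finally, a compact K\"ahler manifold with $H^2(M,\cO)=0$ is projective.
\end{proof}

\section{Compact quotients as global reduction spaces}\label{sec:quot}

Let $(\omega,\Psi)$ be a positive pair for which $0$ is a regular value.
By~\cite[\S10]{HW}, the stable set is $G\cdot\Psi^{-1}(0)$, and its quotient by $G$ is the reduction space $\Psi^{-1}(0)/K$.
In this section, we start from a nonempty invariant open set $U\subseteq M$ on which $G$ acts properly, with $U/G$ compact, and we look for $\Psi$.

\begin{thm}\label{thm:q1}
Let $G=\bC^*$ and suppose that $M$ is Hamiltonian.
Then there is a positive pair $(\omega,\Psi)$ on $M$ such that $0$ is a regular value of $\Psi$ and $U=G\cdot\Psi^{-1}(0)$.
\end{thm}

The proof recovers, in our setting, the description of $U$ by a partition of the fixed components due to Bia{\l}ynicki-Birula and Sommese~\cite{BBS}.

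\begin{proof}
Let $\Psi_0$ be the moment map of some positive pair.
Its indices and coindices are even.
So it has a single maximal component $F^+$, and the points with $x^+\notin F^+$ form a finite union of submanifolds of real codimension at least two.
The same holds for the minimal component $F^-$.

The flow $g_t$ makes $U$ a principal $\bR$-bundle over a compact manifold.
Hence there is a proper smooth function $\tau:U\to\bR$ with $\tau(g_tx)=\tau(x)+t$.
Let $\chi\ge0$ be a compactly supported smooth function on $\bR$ with integral one.
The closed form $\chi(\tau)\,d\tau$ has compact support in $U$, and we extend it by zero to $M$.
It vanishes near the fixed set.
A generic loop flows into any neighborhood of $F^+$, so the form is exact.
Write it as $df$.
Then $f$ is locally constant on the fixed set and non-decreasing along the flow, and
\[
f(x^+)-f(x^-)=\begin{cases}1,&x\in U,\\0,&x\notin U.\end{cases}
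\]

The points with $x^\pm\in F^\pm$ are dense, so some of them lie in $U$.
Thus we may normalize $f$ by $f(F^-)=0$ and $f(F^+)=1$.
By density, $0\le f\le1$ on $M$.
Choose $c\in(0,1)$ which is not a value of $f$ on the fixed set.
Then $x\in U$ if and only if $f(x^-)<c<f(x^+)$.

For small $\varepsilon>0$, the function $\psi=f-c+\varepsilon\Psi_0$ on the fixed set is monotone and has the same sign as $f-c$.
Theorem~\ref{thm:circle} gives a positive pair of weight $\psi$.
Its zero level contains no fixed point, and it meets exactly the orbits in $U$.
\end{proof}

\begin{thm}\label{thm:q2}
Let $G$ be arbitrary.
Suppose that it acts meromorphically on $M$ and freely on $U$.
Then there are an equivariant modification $\widetilde M\to M$, which is an isomorphism over $U$, and a positive pair $(\omega,\Psi)$ on $\widetilde M$ such that $U=G\cdot\Psi^{-1}(0)$.
\end{thm}

\begin{proof}
Embed $K$ in some $\mathrm{SU}(V)$, so that $G$ is closed in $\operatorname{End}V$.
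Let $\mathcal V$ be the vector bundle on $X=U/G$ associated with $V$.
A point of $U$ is a frame of $\mathcal V$.
So $U$ is an invariant closed submanifold of $\operatorname{Hom}(V,\mathcal V)$, on which $G$ acts through $V$.
Its closure $\overline U$ in
\[
P=\bP(\operatorname{Hom}(V,\mathcal V)\oplus\cO_X)
\]
is, locally over $X$, a product with a compactification of $G$.
In terms of a local section $s$ of $U\to X$, the inclusion $U\subseteq M$ is $(x,g)\mapsto g\,s(x)$.
Hence it extends to a meromorphic map $\overline U\dashrightarrow M$.

Give $P$ a positive pair as in Example~\ref{ex:pairs}\,(3).
On $U$, its moment map $\Psi_0$ is the one defined by $\rho(u)=\log(1+|u|^2)$.
A point of $\overline U\setminus U$ is represented by a limit of vectors $u/|u|$, with $u$ tending to infinity in one orbit.
Every homogeneous invariant polynomial of positive degree vanishes on such a limit.
By the Kempf--Ness theorem~\cite{KN}, $\Psi_0$ has no zero on $\overline U\setminus U$.

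Now resolve $\overline U$, and then the map to $M$, without changing $U$.
The resulting map $\widetilde M\to M$ is injective on the Zariski open set $U$, so it is a modification.
Its fibers are connected, so it is an isomorphism over $U$.

Applying Lemma~\ref{lem:blow}\,(2) twice gives a positive pair on $\widetilde M$.
On $U$, its moment map $\Psi$ is defined by
\[
\rho'=\rho+\varepsilon_1\log\|s_{E_1}\|^2+\varepsilon_2\log\|s_{E_2}\|^2,
\]
where $\varepsilon_1,\varepsilon_2$ may be taken arbitrarily small.
For small $\varepsilon_i$, $\Psi$ has no zero on the compact set $\widetilde M\setminus U$.
The divisors $E_i$ lie over the hyperplane at infinity, so $\log\|s_{E_i}\|^2=O(1+\rho)$.
Thus, for small $\varepsilon_i$, $\rho'$ is an exhaustion function on $U$.
It attains a minimum on each orbit, and $\Psi$ vanishes at that minimum.
\end{proof}

\begin{rem}
The modification is needed already for tori.
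Let $X$ be a smooth complete non-projective toric variety.
Write $X=U/T$ with $U\subseteq\bC^N\subseteq\bP^N$ as in~\cite{Cox}.
Here $\dim T\ge2$, so the characters $\chi$ of $T$ on $\bC^{N+1}$ are not collinear.

Any two fixed components of $\bP^N$ are joined by a one-dimensional orbit.
So for the weight $\psi$ of a positive pair, $\psi(\chi)-\psi(\chi')$ is parallel to $\chi-\chi'$, with a prescribed sign.
By similar triangles, $\psi$ is the weight of a rescaled and shifted Fubini--Study moment map.
The weight determines the image of each orbit, by~\cite[Theorem~5.8]{HW}.
If $U$ were the stable set of a positive pair on $\bP^N$, then $X$ would be K\"ahler, and hence projective.
\end{rem}

\section{An example about smooth reductions}\label{sec:ex}

In~\cite[Remark~6.3]{HW}, Hu and Wang ask whether a generalized moment map can have a smooth reduction at $0$ when every symplectic reduction of the same action is singular.
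The question is posed for almost Hermitian manifolds.
So in this section, two-forms are only required to be non-degenerate.

\begin{thm}\label{thm:ex}
There is a projective manifold $M$ with a holomorphic action of $K=\mathrm{SO}(3)$ which has the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item For every invariant symplectic form on $M$, the reduction at $0$ is not a topological manifold.
\item There is an invariant non-degenerate two-form on $M$ with a generalized moment map $\Psi$ such that $\Psi^{-1}(0)$ is nonempty and $K$ acts freely on it.
\end{enumerate}
\end{thm}

Let $P=(S^2)^6$, with the diagonal action, the sum $\omega_0=\sum\omega_i$ of the area forms, and the moment map $\Psi_0=\sum x_i\in\bR^3$.
Index the factors by the six vertices of the triangulation of $\bR\bP^2$ covered by the icosahedron.
The group $\Gamma=A_5$ permutes these vertices transitively and preserves the set $\mathcal F$ of the ten triangles.
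Of any two complementary triples of vertices, exactly one lies in $\mathcal F$.

Let $Y$ be a compact Riemann surface with a free holomorphic $\Gamma$-action, for instance an unramified Galois cover of a curve of genus two.
Put
\[
M=(P\times Y)/\Gamma .
\]
Let $S\subseteq K$ be the circle of rotations about the vertical axis.
Its fixed points in $P$ are the points $p_I$ whose coordinates are at the north pole for $i\in I$ and at the south pole otherwise.
The action on $P$ is free outside the finitely many orbits $Kp_I=Kp_{I^c}$.
Since $\Gamma$ acts freely on $Y$, the stabilizers in $M$ are the same as those in $P$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(1) Pull an invariant symplectic form back to $P\times Y$.
It has a unique moment map $\mu$, because $K$ is semisimple.
Its class is $\Gamma$-invariant, so it is $c[\omega_0]$ plus a class from $Y$.
The values of $\mu$ on the $S$-fixed set depend only on this class.
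Hence $\mu=c\Psi_0$ there, and $c\neq0$ since $S$ acts nontrivially.
In particular, $\mu$ vanishes on $p_I\times Y$ for every triple $I$.

Let $\mu_S$ be the vertical component of $\mu$.
By~\cite{Kirwan}, it is equivariantly perfect.
Moreover, the $S$-equivariant cohomology of a sublevel set is the image of $H_S^*(P\times Y)$ in the equivariant cohomology of the fixed components which it contains.
So the indices on the zero level are the same as for the moment map $c\Psi_0$, that is, they all equal $6$.

The normal weights of $p_I\times Y$ are therefore $(1,1,1,-1,-1,-1)$.
The orbit $K/S$ and its symplectic dual account for the weights $(1,-1)$.
By the local normal form~\cite{SL}, the reduction near this point is the product of $\bC$ with the cone over $S^3\times_{S^1}S^3\cong S^2\times S^3$.
Its local homology is not that of a manifold.
The reduction of $M$ has the same local model, since $\Gamma$ acts freely on $Y$.

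(2) For $I\in\mathcal F$, let $\omega_I=\sum_{i\in I}\omega_i$, with moment map $\Phi_I=\sum_{i\in I}x_i$.
Choose $K$-invariant functions $\chi_I$ on $P$, permuted by $\Gamma$, such that $\chi_I=1$ near $Kp_I$ and $\chi_I$ is supported in a small neighborhood of this orbit.
Choose a $\Gamma$-invariant connection form $\theta$ for the $K$-action on the free part of $P$.
The form
\[
\alpha_I=\chi_I\,\omega_I-d\chi_I\wedge\langle\Phi_I,\theta\rangle
\]
is smooth on $P$, since $d\chi_I$ is supported in the free part.
It satisfies $\iota_{\xi_P}\alpha_I=d(\chi_I\Phi_I^\xi)$.

Let $\omega_Y$ be a $\Gamma$-invariant area form on $Y$.
For small $\varepsilon>0$, the form and the map
\[
\omega=\omega_0+\omega_Y+\varepsilon\sum_{I\in\mathcal F}\alpha_I,\qquad
\Psi=\Psi_0+\varepsilon\sum_{I\in\mathcal F}\chi_I\Phi_I
\]
are a non-degenerate two-form and its generalized moment map.
Both descend to $M$.

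On $Kp_I$, we have $|\Psi|=3\varepsilon$ if $I$ is a triple, because exactly one of $I$ and $I^c$ lies in $\mathcal F$.
If $I$ is not a triple, then $|\Psi|\ge2$ on $Kp_I$.
So $K$ acts freely on $\Psi^{-1}(0)$.
This level is nonempty, since it contains the planar regular hexagons.
\end{proof}

\end{document}
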